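Claude

*Autonomous unpublished manuscript*

# Polynomial Orbits and Domains with Noncompact Automorphism Group

## §1. Introduction

The standard examples of smoothly bounded domains with noncompact automorphism group come from weighted polynomials. Use coordinates $(w,z)\in\mathbb C\times\mathbb C^n$, with $w=u+iv$. Give $w,\bar w$ the weight 1 and $z_j,\bar z_j$ the weight $\delta_j=1/(2m_j)$, where $m_j$ is a positive integer. For a multi-index $A$ put $\operatorname{wt}A=\sum A_j\delta_j$. A real polynomial is *balanced* if it has the form
$$p=\sum_{\operatorname{wt}A=\operatorname{wt}B=1/2}c_{AB}z^A\bar z^B.\tag{1.1}$$
If $p>0$ away from the origin, then
$$G=\{|w|^2+p(z)<1\}\tag{1.2}$$
is smoothly bounded. It is the image of $\{v+p<0\}$ under
$$w\mapsto\frac{1-iw}{1+iw},\qquad z_j\mapsto z_j\Big(\frac2{1+iw}\Big)^{2\delta_j},\tag{1.3}$$
so the translations in $u$ make $\operatorname{Aut}(G)$ noncompact. Bedford and Pinchuk [BP2] proved converse statements, and the purpose of this paper is to give simpler proofs of them.

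Near a boundary point $0$, write $\Omega=\{v+f(u,z)<0\}$ with $f(0)=0$ and $\nabla f(0)=0$. The weights are *admissible* if the Taylor series of $f$ is a polynomial $p(z)$ of weight 1 plus terms of higher weight. The *model* is then $\Omega_{hom}=\{v+p<0\}$.

For a holomorphic vector field $H$ put $\hat H=H+\bar H$. We call $H$ *tangential* if it is smooth on $\overline\Omega$ and $\hat H$ is tangent to $\partial\Omega$. When $\Omega$ is bounded, such a field generates automorphisms $\exp(tH)$, $t\in\mathbb R$. Assign the weights $-1$ and $-\delta_j$ to $\partial_w$ and $\partial_j=\partial/\partial z_j$, and let $\operatorname{wt}H$ be the least weight occurring in the Taylor series of $H$ at 0.

**Theorem 1.** *Let $\Omega$ be a smoothly bounded domain, with admissible weights at $0\in\partial\Omega$ such that $p\ge0$ and $p$ vanishes identically on no complex curve through $0$. If $\Omega$ has a tangential field $H$ with $0<\operatorname{wt}H<\infty$, then $\Omega$ is biholomorphic to a domain (1.2).*

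**Theorem 2.** *A smoothly bounded convex domain of finite type with noncompact automorphism group is biholomorphic to a convex domain (1.2).*

Both theorems are from [BP2], and the second was published in [BP3]. They rest on the main result of [BP2], its Theorem 3.7, which says that a nondegenerate model with a tangential field of positive weight is balanced. This is Theorem 3.3 below. We prove it without the two additional hypotheses that [BP2] places on the balanced parts of $p$ and $p^2$.

The original proof studies singular orbits, chains of subvarieties, and the coefficients of several normal forms. We replace all of this by one observation. The holomorphic coefficients of $p$ of weight at least $1/2$ define a proper map. This forces the fields that have to be excluded to have polynomial orbits, and a degree count shows that such orbits are constant. From [BP2] we keep the use of brackets with $\partial_w$, the splitting of $p$ by signature, and the induction showing that a certain field acts nilpotently.

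Kolář, Meylan and Zaitsev [KMZ] later described the symmetries of all holomorphically nondegenerate models. In that generality there can be fields of positive weight that do not involve $w$, and "balanced" has a weaker meaning. Kim and Kolář [KK], building on [KMZ], treat pseudoconvex models. Zimmer's characterization of the domains (1.2) by their limit sets [Z1] uses Theorem 2 as its last step. We use none of these results.

The algebraic theorem is proved in §2 and §3. In §4 we deduce Theorems 1 and 2, for which [BP2] relies on further rescaling arguments from [BP1]. Here an $\mathfrak{sl}_2$ argument shows that $\partial\Omega$ agrees with its model to high order, and the Schwarz and Harnack inequalities determine the weight of the field in the convex case. The $\mathfrak{sl}_2$ acts on the cokernel of the Chern–Moser operator [CM], [KMZ]. Such triples are used at fixed points of parabolic geometries in [ČM]. Comparing two flows as $t\to\infty$ is the classical wave operator method [N].

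## §2. Tangent Fields with Polynomial Orbits

Let $p$ be a real homogeneous polynomial of weight 1, and put $\rho=v+p$ and $M=\{\rho=0\}$. A *homogeneous curve* is a nonconstant polynomial map $t\mapsto(c_1t^{\lambda\delta_1},\dots,c_nt^{\lambda\delta_n})$ with $\lambda>0$. Every $c\ne0$ lies on one. A monomial is *pure* if it is holomorphic or antiholomorphic. Throughout §2 and §3 we assume:
$$p\text{ has no pure terms and vanishes identically on no homogeneous curve.}\tag{2.1}$$
This follows from the assumptions (2.4) and (2.6) of [BP2].

Write $p=\sum_{0<a<1}p_a$, where $p_a$ collects the monomials $z^A\bar z^B$ of *holomorphic weight* $\operatorname{wt}A=a$. Then $\overline{p_a}=p_{1-a}$. View $p_a$ as a polynomial in $\bar z$, and let $V_a\subset\mathbb C[z]$ be the span of its coefficients. Put $V=\bigoplus V_a$. Let $F=(F_1,\dots,F_N)$ list bases of the spaces $V_a$ with $a\ge1/2$.

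**Lemma 2.1.** *There is a constant $C$ such that $|z|\le C(1+|F(z)|)^C$ on $\mathbb C^n$.*

*Proof.* Suppose $F(c)=0$ with $c\neq0$. Then $F$ vanishes on a homogeneous curve through $c$. On this curve $p_a=0$ for $a\ge1/2$, and by conjugation for all $a$. This contradicts (2.1). So $\sum|F_k|^{1/\operatorname{wt}F_k}$ and $\sum|z_j|^{1/\delta_j}$ are both homogeneous of weight 1 and positive away from 0. Hence they are comparable. ∎

**Lemma 2.2.** *Let $\gamma:\mathbb C\to\mathbb C^n$ be a polynomial map of $t=x+iy$. If $\partial_x(p\circ\gamma)=h\cdot(p\circ\gamma)$ for a polynomial $h(x,y)$, then $\gamma$ is constant.*

*Proof.* Comparing degrees shows that both sides vanish, so $p\circ\gamma$ depends only on $y$. Suppose $\gamma$ is not constant, and let $\lambda=\max_j(\deg\gamma_j)/\delta_j$. Keeping only the term of degree $\lambda\delta_j$ in each $\gamma_j$ gives a homogeneous curve $\gamma^0$.

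The polynomial $p\circ\gamma^0$ is the part of $p\circ\gamma$ of degree $\lambda$. By (2.1) it is nonzero, so it equals $cy^\lambda$ with $c\ne0$. But $y^\lambda$ contains the pure term $t^\lambda$, and $p\circ\gamma^0$ has no pure terms. ∎

**Lemma 2.3.** *Let $R$ be a holomorphic polynomial field on $\mathbb C^n$ with $\hat Rp=hp$ for some polynomial $h$. If every element of $V$ is annihilated by a power of $R$, then $R=0$. In particular, $R=0$ in each of these cases:*

*(a) $Rp=0$;*

*(b) $\hat Rp=0$ and $R$ is homogeneous of nonzero weight.*

*Proof.* Let $\gamma$ be a complex integral curve of $R$, defined on a disc about 0. By hypothesis $F\circ\gamma$ is a polynomial. By Lemma 2.1, $\gamma$ is bounded on every finite disc on which it is defined, so it continues to an entire curve. The same lemma shows that $\gamma$ has polynomial growth, so it is a polynomial. Since $\partial_x(p\circ\gamma)=(\hat Rp)\circ\gamma$, Lemma 2.2 shows that $\gamma$ is constant. Thus $R=0$.

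In case (a) we have $RV=0$. In case (b), comparing coefficients of $\bar z^B$ in $Rp=-\bar Rp$ gives $RV\subset V$. Since $R$ shifts weights, it is nilpotent on $V$. ∎

Let $\mathfrak g_\mu$ be the real vector space of holomorphic polynomial fields $Q$ on $\mathbb C^{n+1}$ that are homogeneous of weight $\mu$ and have $\hat Q$ tangent to $M$. Tangency means that $\rho$ divides $\hat Q\rho$. We have $[\mathfrak g_\mu,\mathfrak g_\nu]\subset\mathfrak g_{\mu+\nu}$. Put
$$W=\partial_w,\qquad\Lambda=\sum\delta_jz_j\partial_j,\qquad E=wW+\Lambda,\qquad K=w^2W+2w\Lambda.$$
Then $W\in\mathfrak g_{-1}$, $E\in\mathfrak g_0$ and $[W,K]=2E$. Also $[E,Q]=\mu Q$ for $Q\in\mathfrak g_\mu$.

**Lemma 2.4.** *Let $Q\in\mathfrak g_\mu$.*

*(a) If the coefficients of $Q$ do not involve $w$, then $\hat Q\rho\equiv0$. If also $Q(0)=0$, then $Qw=0$, and $Q=0$ unless $\mu=0$.*

*(b) If $\mu=0$ or $1$, then $Qw=cw^{\mu+1}$ with $c$ real.*

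*(c) If $0<\mu<1$, then $Qw=ws(z)$ for a polynomial $s$.*

*Proof.* Put $q=Qw$ and $q_j=Qz_j$. In the identity $\hat Q\rho=h\rho$, treat the conjugate variables as independent and set $\bar z=0$, $\bar w=w$. Since $p$ has no pure terms, we obtain
$$q(w,z)=\bar q(w,0)-2i\sum_j\bar q_j(w,0)\,p_{\bar z_j}(z,0).\tag{2.2}$$

In (a), $\hat Q\rho$ does not involve $w$ and vanishes on $M$, so it is zero. If $Q(0)=0$, then (2.2) gives $q=0$, and Lemma 2.3(b) applies when $\mu\neq0$.

In (b), $q_j(w,0)=0$ because $\mu+\delta_j$ is not an integer. In (c), $q(w,0)=0$ and each $q_j(w,0)$ is a constant multiple of $w$. In both cases (2.2) gives the assertion. ∎

Fields of weight $\ge0$ vanish at 0, and fields of negative weight do not involve $w$. So (a) has two consequences:
$$Q\mapsto[W,Q]\ \text{ is injective on }\mathfrak g_\mu\text{ for }\mu>0;\tag{2.3}$$
$$Q(0)\ne0\ \text{ for every nonzero }Q\in\mathfrak g_\mu\text{ with }\mu<0.\tag{2.4}$$

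## §3. Positive Weight and Balanced Models

**Lemma 3.1.** *If $0<\mu<1$ and $\mathfrak g_\mu\ne0$, then $\mu=1/2$ and $\mathfrak g_1\ne0$.*

*Proof.* Take $Q\ne0$ in $\mathfrak g_\mu$, with $Qw=ws(z)$. Put $Y=[W,Q]\in\mathfrak g_{\mu-1}$, so that $Yw=s$. By (2.3) and (2.4), $Y(0)\ne0$. Hence $Yz_j$ is a nonzero constant for some $j$, and $1-\mu=\delta_j\le1/2$.

Since $Y$ lowers weights, its integral curve $(w(t),\gamma(t))$ through 0 is polynomial, and $\gamma$ is not constant. By Lemma 2.4(a), $\rho$ is independent of $\operatorname{Re}t$ along this curve. Lemma 2.2 therefore gives $w(t)\not\equiv0$. Along the curve we have $Qw=w(t)w'(t)\not\equiv0$, whereas $Q(0)=0$. So $Q$ is not invariant under the flow of $Y$, that is,
$$X:=[Y,Q]\ne0.$$
Now $X\in\mathfrak g_{2\mu-1}$, and $[W,X]=[Y,Y]=0$. By (2.3), $2\mu-1\le0$. Thus $\mu=1/2$.

It follows that $\kappa:=Ys$ is a constant and $w(t)=\kappa t^2/2$, so $\kappa\ne0$. Lemma 2.4(a) gives $0=Xw=Y(ws)-Qs$, that is, $Qs=s^2+\kappa w$. Hence on polynomials in $w$ and $s$ our fields act as
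$$Y=s\partial_w+\kappa\partial_s,\qquad Q=ws\,\partial_w+(s^2+\kappa w)\partial_s.$$
On these polynomials, therefore,
$$X=3\kappa s\,\partial_s,\qquad[X,Q]=3\kappa\big(ws\,\partial_w+(s^2-\kappa w)\partial_s\big).$$
So $[Q,[X,Q]]\,w=6\kappa^2w^2\ne0$, and this field belongs to $\mathfrak g_1$. ∎

**Lemma 3.2.** *If $\mathfrak g_1\ne0$, then $p$ is balanced and $\mathfrak g_1=\mathbb RK$.*

*Proof.* By Lemma 2.4(b), a nonzero $Q\in\mathfrak g_1$ has the form $cw^2W+wL+R$. Here $c$ is real, and $L$ and $R$ are fields on $\mathbb C^n$ of weights 0 and 1. Substitute $w=u-ip$ in $\operatorname{Re}Q\rho=0$. The coefficient of $u$ and the remaining terms give
$$\hat Lp=2cp,\qquad\hat Rp=hp,\qquad\text{where }\ h=-2\operatorname{Im}Lp=2i(cp-\bar Lp).$$
By the last expression, the part $h_a$ of $h$ of holomorphic weight $a$ has its coefficients in $V_a$.

The terms of $\bar Rp$ have holomorphic weight less than 1. So the terms of holomorphic weight $1+a$ in $\hat Rp=hp$ give
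$$Rp_a=\sum_{b+b'=1+a}h_b\,p_{b'}.$$
Here $b,b'<1$, and hence $b,b'>a$. Thus $RV_a$ lies in the algebra generated by the spaces $V_b$ with $b>a$. The polynomials annihilated by some power of $R$ form an algebra, and by descending induction on $a$ it contains $V$. Lemma 2.3 gives $R=0$.

Hence $h=0$ and $Lp=cp$. If $c=0$, then $L=0$ by Lemma 2.3(a), so $Q=0$. We may therefore take $c=1$, and then $L$ is the identity on $V$.

The field $L'=L-2\Lambda$ acts on $V_a$ as multiplication by $1-2a$. Along any integral curve $\gamma(t)$ of $L'$, with real $t\ge0$, the map $F$ stays bounded. By Lemma 2.1 the curve exists for all $t\ge0$ and is bounded. But for $g\in V_a$ we have $g(\gamma(t))=e^{(1-2a)t}g(\gamma(0))$. Since $\gamma(0)$ is arbitrary, $V_a=0$ for $a<1/2$.

By conjugation $p=p_{1/2}$, so $p$ is balanced. Now $L'p=0$, so $L'=0$ by Lemma 2.3(a), and $Q=K$. ∎

These two lemmas give the algebraic theorem.

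**Theorem 3.3.** *Let $p$ be a real homogeneous polynomial of weight 1 satisfying (2.1). If $\{v+p<0\}$ has a tangential field of finite positive weight, then $p$ is balanced.*

*Proof.* The part of the field of lowest weight is a nonzero element of some $\mathfrak g_\mu$ with $\mu>0$. By (2.3), repeated brackets with $W$ give a nonzero element of weight in $(0,1]$. Now apply Lemmas 3.1 and 3.2. ∎

## §4. Noncompact Automorphism Groups

*Removal of the pure terms.* Suppose that $p\ge0$ and that $p$ vanishes identically on no complex curve through 0. Write $p=\tilde p+\operatorname{Im}S$, where $S$ is holomorphic and $\tilde p$ has no pure terms. Using $w+S(z)$ in place of $w$ replaces $p$ by $\tilde p$ and does not change weights.

On a homogeneous curve, $p$ and $\tilde p$ have the same mean over $|t|=1$, and this mean is positive. So $\tilde p$ satisfies (2.1). If $\tilde p$ is balanced, the same observation gives
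$$\tilde p(z)=\frac1{2\pi}\int_0^{2\pi}p(e^{i\lambda\delta_1\theta}z_1,\dots,e^{i\lambda\delta_n\theta}z_n)\,d\theta,\qquad\lambda=2m_1\cdots m_n.\tag{4.1}$$
In that case $\tilde p>0$ away from 0, and $\tilde p$ is convex if $p$ is.

Assume now the hypotheses of Theorem 1, and write $p$ for $\tilde p$. The part of $H$ of lowest weight is tangent to $M$, so $p$ is balanced by Theorem 3.3. In particular $i\Lambda\in\mathfrak g_0$ and $\hat K\rho=(w+\bar w)\rho$.

We use $(u,z)$ as coordinates on $M$. The *signature* of $u^kz^A\bar z^B$ is $\operatorname{wt}A-\operatorname{wt}B$. Thus $w=u-ip$ and $\bar w=u+ip$ have signature 0. A holomorphic field $X$ of weight $\mu$ splits as
$$X=\sum_{\sigma\in\mu+\mathbb Z}X^\sigma,\qquad X^\sigma=w^{\mu-\sigma}\big(w\,a_\sigma(z)W+R_\sigma\big),\tag{4.2}$$
where the polynomial $a_\sigma$ and the field $R_\sigma$ on $\mathbb C^n$ have weight $\sigma$. On $M$, the function $X^\sigma\rho$ has signature $\sigma$.

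**Lemma 4.1.** *(a) $\mathfrak g_\mu=0$ for $\mu>1$.*

*(b) Let $Q\in\mathfrak g_{1/2}$ be nonzero, and write $Y=[W,Q]=sW+\sum b_j\partial_j$. Then $Q=wY+2s\Lambda$. The field $Y'=-isW+i\sum b_j\partial_j$ belongs to $\mathfrak g_{-1/2}$, and $[Y',Q]=2i\kappa E$ with $\kappa=Ys\ne0$.*

*Proof.* (a) Let $X\in\mathfrak g_\mu$ and $\sigma\ge0$. On $M$ we have $X^\sigma\rho=-\overline{X^{-\sigma}\rho}$. Fix $z\ne0$ and regard both sides as polynomials in $u$.

If the right side is nonzero, then $\mu+\sigma$ is an integer greater than 1, so that side is divisible by $\bar w^2$. The left side is a power of $w$ times a polynomial of degree at most 1, and $w$ is prime to $\bar w$. So both sides vanish. Hence $a_{\pm\sigma}=0$ and $R_{\pm\sigma}p=0$, and Lemma 2.3(a) gives $X=0$.

(b) The $b_j$ are constants, and $b_j=0$ unless $\delta_j=1/2$. Since $[W,[Y,K]]=[Y,2E]=Y$, (2.3) gives $Q=[Y,K]=wY+2s\Lambda$. Further, $Y'=[Y,2i\Lambda]\in\mathfrak g_{-1/2}$. The formula for $[Y',Q]$ follows by applying both sides to $w$ and to $z_j$. We saw in Lemma 3.1 that $\kappa\ne0$. ∎

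*Perturbations of the model.* Let $\mathcal P$ be the space of real polynomials on $\mathbb C^{n+1}$. The Lie algebra $\mathfrak g=\bigoplus\mathfrak g_\mu$ acts on it by
$$Q\cdot\varphi=\rho\,\hat Q(\varphi/\rho).$$
Let $\mathcal I$ consist of the polynomials $\hat X\rho+h\rho$, where $X$ is any holomorphic polynomial field and $h\in\mathcal P$. This subspace is invariant, because
$$\hat Q\Big(\frac{\hat X\rho}{\rho}\Big)=\frac{\widehat{[Q,X]}\rho}{\rho}+\hat X\Big(\frac{\hat Q\rho}{\rho}\Big)$$
and $\hat Q\rho/\rho$ is a polynomial.

Let $N_\nu\subset\mathcal P/\mathcal I$ be the image of the polynomials of weight $1+\nu$. Then $E$ acts on $N_\nu$ as multiplication by $\nu$. Taking $X=is(z)W$ shows that $\operatorname{Re}s\in\mathcal I$ for every holomorphic polynomial $s$. In particular $N_\nu=0$ for $\nu\le-1$.

**Lemma 4.2.** *If $Q\in\mathfrak g_\mu$ is nonzero and $\mu,\nu>0$, then $Q$ acts injectively on $N_\nu$.*

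*Proof.* By the preceding lemmas, either $\mu=1/2$, or $\mu=1$ and we may take $Q=K$. Put $Q^-=Y'$ in the first case and $Q^-=W$ in the second. Then $Q$, $E$, $Q^-$ span a copy of $\mathfrak{sl}_2$.

Suppose $Q\cdot x=0$ with $0\ne x\in N_\nu$. A power of $Q^-$ annihilates $x$. So $x$ is the highest weight vector of a finite-dimensional $\mathfrak{sl}_2$-module, in which $E$ has the eigenvalues $\nu,\nu-\mu,\dots,-\nu$. Thus $N_{-\nu}\ne0$, and
$$2\nu/\mu\in\mathbb Z,\qquad\nu<1.\tag{4.3}$$

Let $Q=K$. Then $\nu=1/2$, and $W\cdot x$ is a nonzero element of $N_{-1/2}$ annihilated by $K^2$. Represent it by a real polynomial $g(z)$ of weight $1/2$ without pure terms. Write $g=\sum g_{ab}$, where $g_{ab}$ has weight $a>0$ in $z$ and weight $b>0$ in $\bar z$, with $a+b=1/2$. Then
$$K\cdot g_{ab}=-2(bw+a\bar w)g_{ab},\qquad K\cdot K\cdot g_{ab}=-4ab(w-\bar w)^2g_{ab}=16ab\,v^2g_{ab}.$$
So on $M$ we have $16p^2\sum ab\,g_{ab}=\hat X\rho$ for a field $X$ of weight $3/2$. By (4.2), the signatures on the right lie in $\frac12+\mathbb Z$. Those on the left are the numbers $a-b\in(-\frac12,\frac12)$. Hence $g=0$, a contradiction.

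Let $\mu=1/2$. By the case just treated, $K\cdot x$ is a nonzero element of $N_{\nu+1}$. It is annihilated by $Q$, since $[K,Q]\in\mathfrak g_{3/2}=0$. Applying (4.3) to it gives $\nu+1<1$, which is impossible. ∎

**Lemma 4.3.** *In suitable holomorphic coordinates near 0, $\Omega$ has a defining function $r$ such that*
$$r=\rho+(\text{weight}\ge5),\qquad H=H^0+(\text{weight}\ge4),\qquad0\ne H^0\in\mathfrak g_{1/2}+\mathfrak g_1.$$

*Proof.* Suppose $r=\rho+\varphi+\cdots$, where $\varphi$ has weight $1+\nu>1$ and the dots denote terms of higher weight. Let $\mu=\operatorname{wt}H$, and let $H_\lambda$ be the part of $H$ of weight $\lambda$. Expand the tangency condition $\hat Hr=hr$ by weight. This gives $H_\lambda\in\mathfrak g_\lambda$ for $\lambda<\mu+\nu$, and
$$H_\mu\cdot\varphi=-\hat H_{\mu+\nu}\rho+h_{\mu+\nu}\rho\in\mathcal I.$$
By Lemma 4.2, $\varphi=\hat X\rho+k\rho$, with $X$ and $k$ of weight $\nu$.

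The map $\mathrm{id}-X$ is biholomorphic near 0, since $dX(0)$ is nilpotent. Replace $r$ by $(1-k)\cdot r\circ(\mathrm{id}-X)$, and replace $H$ by its pullback. This removes $\varphi$ and leaves $H_\mu$ unchanged. The weights form a discrete set, so after finitely many steps $\nu\ge4$. Then $H_\lambda\in\mathfrak g_\lambda$ for $\lambda<4$, and by Lemmas 3.1 and 4.1 only $\lambda=\frac12$ and $\lambda=1$ can occur. ∎

*Proof of Theorem 1.* Use the coordinates of Lemma 4.3 in a small neighborhood $U$ of 0. Since $|z_j|\lesssim p^{\delta_j}$, we have $r-\rho=O((|w|+p)^5)$. So at points of $U$ where $r\le0$ or $\rho\le0$,
$$p\lesssim|w|,\qquad r-\rho=O(|w|^5).\tag{4.4}$$
In particular, $w$ omits the positive imaginary axis on $\overline\Omega\cap U$, and it vanishes there only at the origin.

With principal branches, the inversion
$$\iota(w,z)=\big(-1/w,\ z_1(iw)^{-2\delta_1},\dots,z_n(iw)^{-2\delta_n}\big)$$
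is therefore defined on $\Omega\cap U$. It is an involution, and $\rho\circ\iota=\rho/|w|^2$. In the notation of Lemma 4.1(b), direct differentiation gives $\iota_*K=W$ and $\iota_*Q=-Y'$.

Write $H^0=cK+Q$, where $s$, $b$, $\kappa$, $Y'$ are taken to be zero if $Q=0$. Then $T=\iota_*H^0=cW-Y'$ has the flow
$$\psi_t(w,z)=\big(w+ct+its(z)+\kappa t^2/2,\ z-itb\big),$$
which preserves $\rho$. At least one of $c$ and $\kappa$ is nonzero. So on compact sets we have $|w\circ\psi_t|\gtrsim t$ and $(d\psi_t)^{-1}=O(t)$ as $t\to+\infty$.

Let $\Omega^*=\iota(\Omega\cap U)$. By (4.4) and Lemma 4.3,
$$\rho\le C|w|^{-3}\quad\text{and}\quad\iota_*H-T=O(|w|^{-3})\qquad\text{on }\Omega^*.\tag{4.5}$$
Also by (4.4), $\psi_t$ maps any given compact subset of $\Omega_{hom}$ into $\Omega^*$ once $t$ is large.

On a fixed closed ball in $\Omega_{hom}$, the field $\xi_t=\psi_t^*(\iota_*H-T)$ is $O(t^{-2})$. The solution of $\eta'=\xi_t(\eta)$ that starts at the center at a sufficiently late time therefore stays in the ball, and it converges to a point $o'\in\Omega_{hom}$. The curve $\iota\psi_t(\eta(t))$ is an integral curve of $H$. So it equals $\exp(tH)o$ for some $o\in\Omega$, and it tends to 0.

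It follows that $\exp(tH)\to0$ locally uniformly on $\Omega$. Indeed, this family is bounded, and any limit sends $o$ to 0. Near $o$, the $w$-component of the limit omits the positive imaginary axis, so it vanishes identically by the open mapping theorem. By (4.4) the limit is then the constant 0.

The mutually inverse maps
$$\Phi_t=\psi_{-t}\circ\iota\circ\exp(tH),\qquad\Psi_t=\exp(-tH)\circ\iota\circ\psi_t$$
are thus defined for large $t$ on any compact subset of $\Omega$ and of $\Omega_{hom}$, respectively. The $\Psi_t$ are bounded. By (4.5) the $\Phi_t$ take values in $\{v+p<1\}$ for large $t$, and $\Phi_t(o)=\eta(t)\to o'$. Hence their $w$-components are locally bounded, and then so are their $z$-components.

Along a subsequence we get limits $\Phi:\Omega\to\overline{\Omega}_{hom}$ and $\Psi:\Omega_{hom}\to\overline\Omega$, which are inverse to each other near $o$ and $o'$. By Hurwitz's theorem their Jacobians vanish nowhere, so both maps are open. Thus $\Phi(\Omega)\subset\Omega_{hom}$ and $\Psi(\Omega_{hom})\subset\Omega$. By the identity theorem they are inverse biholomorphisms. Composing with (1.3) completes the proof. ∎

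*Convex domains.* Let $\Omega$ be as in Theorem 2. As in [BP2], we start from two known facts.

**(A)** A smoothly bounded convex domain of finite type with noncompact automorphism group is biholomorphic to $D=\{v+P(z)<0\}$ for some convex polynomial $P$. See [G]; the scaling method goes back to [F] and [BP1].

**(B)** For a smoothly bounded pseudoconvex domain of finite type, the action of $\operatorname{Aut}(\Omega)$ extends to a smooth map $\operatorname{Aut}(\Omega)\times\overline\Omega\to\overline\Omega$. See [Be] and [C], or [Z2, §2].

Transport the field $\partial_w$ and the positive function $-(v+P)$ from $D$ to $\Omega$, and call them $H$ and $d$. By (B), $H$ is tangential. For each $Z\in\Omega$ we have the following.

(i) The complex orbit $\exp(\tau H)Z$ is defined and lies in $\Omega$ for $\operatorname{Im}\tau<d(Z)$.

(ii) There is a holomorphic function $\pi_Z$ on $\Omega$ with $H\pi_Z=1$ and $-\operatorname{Im}\pi_Z\ge d$, with equality at $Z$.

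For (ii), take $w+\ell(z)$ on $D$, where $\ell$ is complex affine and $\operatorname{Im}\ell$ supports $P$ at the given point.

By (i) and Cauchy's estimate, $|H|=O(1/y)$ at $\exp(-iyH)Z$ as $y\to+\infty$. So $H$ has a zero in $\overline\Omega$. It has none in $\Omega$, so the zero is a boundary point, which we take as the origin. Near it write $\Omega=\{v+f(u,z)<0\}$, with $f\ge0$ convex.

*Choice of weights.* This construction is standard; see [Y] and [BP2, §4]. For $\zeta\in\mathbb C^n\setminus\{0\}$, the function $\tau\mapsto f(0,\tau\zeta)$ vanishes at $0\in\mathbb C$ to finite even order. By convexity, the vectors of order at least $k$ form, together with 0, a complex subspace. Choose linear coordinates in which each of these subspaces is spanned by coordinate axes, and let $2m_j$ be the order of the $j$th axis. Convexity gives $0\le f(0,z)\lesssim\sum|z_j|^{2m_j}$. So these weights are admissible, and $p$ is nonnegative and convex.

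The set $\{p=0\}$ is convex and algebraic, so it is a real linear subspace. It is invariant under the weighted dilations, so it is the sum of its intersections with the coordinate subspaces of a single weight. If it contained a complex curve, it would therefore contain a complex line in the span of the axes of one order $2m$. On that line $f$ has order exactly $2m$, and $p$ is its leading term. This is a contradiction.

So $p$ satisfies the hypothesis of Theorem 1. After we remove the pure terms, $p$ is plurisubharmonic and satisfies (2.1).

**Lemma 4.4.** $0<\operatorname{wt}H\le1$.

*Proof.* Let $\chi_\varepsilon(w,z)=(\varepsilon w,\varepsilon^{\delta_1}z_1,\dots,\varepsilon^{\delta_n}z_n)$. Put $H_\varepsilon=\chi_\varepsilon^*H$, $o=(-i,0)$ and $Z_\varepsilon=\chi_\varepsilon o$. As $\varepsilon\to0$, the domains $\chi_\varepsilon^{-1}\Omega$ converge to $\Omega_{hom}$.

The function $\pi_{Z_\varepsilon}\circ\chi_\varepsilon$ maps a fixed ball about $o$ into the lower half-plane, and its derivative along $H_\varepsilon$ is 1. The Schwarz lemma gives
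$$1\lesssim|H_\varepsilon(o)|\,d(Z_\varepsilon).\tag{4.6}$$
Now fix $Z\in\Omega$. Harnack's inequality, on a disc in the $w$-axis that lies in $\Omega$ and has 0 on its boundary, gives
$$d(Z_\varepsilon)\le-\operatorname{Im}\pi_Z(Z_\varepsilon)\lesssim1/\varepsilon.$$
So $|H_\varepsilon(o)|\gtrsim\varepsilon$, which means that $\mu:=\operatorname{wt}H\le1$.

Let $Q\in\mathfrak g_\mu$ be the part of $H$ of lowest weight. Since $Q(0)=0$, (2.4) gives $\mu\ge0$. Suppose $\mu=0$. Then $Q=cwW+L$, with $c$ real and $L$ a field on $\mathbb C^n$. The flow of $Q$ exists for all complex times, because $Q$ preserves each finite-dimensional space of homogeneous polynomials.

Also $H_\varepsilon-Q\to0$ uniformly on bounded parts of $\chi_\varepsilon^{-1}\Omega$. By (i) and Gronwall's inequality, for $Z\in\Omega_{hom}$,
$$\exp(\tau Q)Z\in\overline{\Omega}_{hom}\quad\text{whenever}\quad\operatorname{Im}\tau<\liminf_{\varepsilon\to0}d(\chi_\varepsilon Z).\tag{4.7}$$
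The orbit of $o$ is $(-ie^{c\tau},0)$. It satisfies (4.7) for all $\operatorname{Im}\tau<0$ only if $c=0$. Thus $Q(o)=0$, and (4.6) gives $d(Z_\varepsilon)\to\infty$.

For any fixed $Z\in\Omega_{hom}$, apply Harnack's inequality to $-\operatorname{Im}\pi_{\chi_\varepsilon Z}\circ\chi_\varepsilon$. By (ii) we obtain $d(\chi_\varepsilon Z)\gtrsim d(Z_\varepsilon)\to\infty$. So (4.7) holds for all $\tau\in\mathbb C$. Since $w$ is constant on the orbits of $Q$, the subharmonic function $\tau\mapsto p(\exp(\tau L)z)$ is bounded above for every $z$, and hence is constant. Thus $Lp=0$. Lemma 2.3(a) gives $Q=0$, a contradiction. ∎

*Proof of Theorem 2.* By Lemma 4.4, Theorem 1 applies to $H$. The resulting polynomial is given by (4.1), so it is convex. Hence the domain (1.2) is convex. ∎

## References

[Be] E. Bedford, Action of the automorphisms of a smooth domain in $\mathbb C^n$, Proc. Amer. Math. Soc. 93 (1985), 232–234.

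[BP1] E. Bedford and S. Pinchuk, Domains in $\mathbb C^{n+1}$ with noncompact automorphism group, J. Geom. Anal. 1 (1991), 165–191.

[BP2] E. Bedford and S. Pinchuk, Domains in $\mathbb C^{n+1}$ with noncompact automorphism group. II, arXiv:math/9203201.

[BP3] E. Bedford and S. Pinchuk, Convex domains with noncompact groups of automorphisms, Mat. Sb. 185 (1994), 3–26.

[C] D. Catlin, Subelliptic estimates for the $\bar\partial$-Neumann problem on pseudoconvex domains, Ann. of Math. 126 (1987), 131–191.

[ČM] A. Čap and K. Melnick, Essential Killing fields of parabolic geometries, Indiana Univ. Math. J. 62 (2013), 1917–1953.

[CM] S. S. Chern and J. Moser, Real hypersurfaces in complex manifolds, Acta Math. 133 (1974), 219–271.

[F] S. Frankel, Complex geometry of convex domains that cover varieties, Acta Math. 163 (1989), 109–149.

[G] H. Gaussier, Characterization of convex domains with noncompact automorphism group, Michigan Math. J. 44 (1997), 375–388.

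[KK] S.-Y. Kim and M. Kolář, Infinitesimal symmetries of weakly pseudoconvex manifolds, arXiv:1905.06456.

[KMZ] M. Kolář, F. Meylan and D. Zaitsev, Chern–Moser operators and polynomial models in CR geometry, Adv. Math. 263 (2014), 321–356.

[N] E. Nelson, Topics in Dynamics I: Flows, Princeton University Press, 1969.

[Y] J. Yu, Multitypes of convex domains, Indiana Univ. Math. J. 41 (1992), 837–849.

[Z1] A. Zimmer, Characterizing domains by the limit set of their automorphism group, arXiv:1506.07852.

[Z2] A. Zimmer, The automorphism group and limit set of a bounded domain I: the finite type case, arXiv:1712.10249.
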